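\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Iess}{\mathcal{I}^{\operatorname{ess}}}
\newcommand{\conv}{\operatorname{conv}}

\title[Existence of harmonious families of bisections]{The existence of harmonious
families of bisections for commuting local homeomorphisms and higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We settle the existence problem, posed by Brix, Carlsen and Sims, for harmonious families
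of bisections in Deaconu--Renault groupoids. For every action of $\NN^k$ by local
homeomorphisms, the consistency conditions on such a family can be met by relatively
compact open bisections. On a totally disconnected space they can be met by compact open
bisections; this covers all row-finite $k$-graphs with no sources, for every $k$. On a
general space the bisections cannot always be chosen relatively closed. The example that
shows this also has essential isotropy which is not closed.
\end{abstract}

\maketitle

\section{Introduction}

An action $T$ of $\NN^k$ by local homeomorphisms of a locally compact Hausdorff space $X$
determines an \'etale groupoid $G_T$, named for Deaconu and Renault
\cite{Deaconu, Renault}. The algebras $C^*(G_T)$ include the crossed products
$C_0(X) \rtimes \ZZ^k$ and the higher-rank graph algebras of Kumjian and Pask \cite{KP}.
Their ideals reflect both the invariant subsets of $X$ and the periodic behaviour of $T$.
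For $k = 1$ the ideal structure was worked out in increasing generality by an Huef and
Raeburn \cite{aHR}, Hong and Szyma\'nski \cite{HS}, and Katsura \cite{Katsura}. For
arbitrary $k$, Sims and Williams \cite{SW} parametrised the primitive ideals by a quotient
of $X \times \TT^k$.

In 2023, Brix, Carlsen and Sims \cite{BCS} gave a base for the topology of the primitive
ideal space, and a description of the ideal lattice, under one hypothesis: each unit $x$
must admit a \emph{harmonious family of bisections}. Roughly, this is a thickening of a
group of isotropy elements $\alpha$ at $x$ to open bisections $B_\alpha$, such that
multiplying $B_\alpha$ by the essential isotropy in $B_\beta$ gives elements of
$B_{\alpha\beta}$. They constructed such families for several classes of actions, among
them commuting homeomorphisms, directed graphs, all $2$-graphs and some $k$-graphs. They
posed the existence of harmonious families in general as an open problem
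\cite[Section~6]{BCS}, and left it undecided even for $3$-graphs. Christensen and Neshveyev
\cite{CN} later described the primitive ideal space by another method, which does not
require these families. As far as we know, the existence problem itself has stayed open.

We solve it in this paper. We show that the consistency conditions can always be satisfied
by relatively compact open bisections, and by compact open bisections when $X$ is totally
disconnected (Corollary~\ref{cor:DR}). So the hypothesis of \cite{BCS} holds for every
row-finite $k$-graph with no sources. For general $X$ we show that one cannot also insist
that the bisections be relatively closed (Proposition~\ref{prp:example}). The positive
results are special cases of Theorem~\ref{thm:main}, which applies to every finitely
generated abelian group of isotropy in every Hausdorff \'etale groupoid, and which gives
consistency with all of the isotropy rather than just its essential part.

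The difficulty is that bisections through commuting isotropy elements commute only near
$x$. If a nearby unit $y$ is periodic, then the consistency conditions force infinitely
many of the $B_\alpha$ to be defined at $y$. Openness spreads each of them to units near
$y$, some of which have periods of their own, and the process repeats. We keep it under
control by confining the degrees used at each unit to a convex subset of a real vector
space, over which the given bisections do commute.

\smallskip

In Section~\ref{sec:develop} we define what it means for a convex set to develop at a unit.
This is a discrete version of the classical developing map of a geometric structure (see
\cite[Section~3.4]{Thurston}). In Section~\ref{sec:periods} we call a bounded convex set
stable at a unit if it still develops after we have adjoined all the periodic directions
that it generates. The main point is that stability is an open condition
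(Proposition~\ref{prp:key} and Corollary~\ref{cor:open}). In Section~\ref{sec:coherent} we
use this to choose the sources of our bisections. We do so by successive enlargement in
general, and by induction on the dimension of the space of periods in the totally
disconnected case. Section~\ref{sec:harmonious} contains the main theorem, its
consequences and the example. The example also confirms the suspicion, recorded in
\cite[Section~2]{BCS}, that essential isotropy need not be closed.

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with unit space $X$, range
and source maps $r$ and $s$, and isotropy $\Ii = \{\gamma : r(\gamma) = s(\gamma)\}$. The
set $X$ is clopen in $G$. A \emph{bisection} is a subset of $G$ on which $r$ and $s$ are
injective. We call $G$ \emph{ample} if $X$ is totally disconnected; the compact open
bisections then form a base for its topology.

\section{Developments of convex sets}\label{sec:develop}

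The following data are fixed until the end of Section~\ref{sec:coherent}. Let $x \in X$,
and let $h \mapsto \alpha_h$ be a homomorphism from $\ZZ^d$ to the isotropy group at $x$.
Let $e_1, \dots, e_d$ be the standard basis of $\ZZ^d$, and for each $i$ let $C_i$ be a
relatively compact open bisection containing $\alpha_{e_i}$. When $G$ is ample we take the
$C_i$ to be compact.

For $\xi \in \RR^d$, put
\[
    Q(\xi) := \{a \in \ZZ^d : \|a - \xi\|_\infty < 1\}.
\]
This is the vertex set of a face of the standard tiling by unit cubes. For
$S \subseteq \RR^d$, let $\Gamma(S)$ be the graph with vertex set
$\bigcup_{\xi \in S} Q(\xi)$ whose edges are the pairs $\{a, a + e_i\}$ that are contained
in $Q(\xi)$ for some $\xi \in S$. Each $Q(\xi)$ spans a connected subgraph, and
$Q(\xi) \subseteq Q(\xi')$ for all $\xi'$ near $\xi$. So $\Gamma(S)$ is connected whenever
$S$ is. It is finite if $S$ is bounded, and $\Gamma(S + h) = \Gamma(S) + h$ for
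$h \in \ZZ^d$.

A \emph{body} is a convex subset of $\RR^d$ containing $0$. It may be unbounded and may
have empty interior. We write $[g,h]$ for the line segment from $g$ to $h$.

\begin{dfn}
Let $S$ be a body and let $y \in X$. A \emph{development} of $S$ at $y$ is a map $\phi$
from the vertices of $\Gamma(S)$ to $s^{-1}(y)$ such that $\phi(0) = y$ and
\[
    \phi(a + e_i)\phi(a)^{-1} \in C_i
    \quad\text{for every edge $\{a, a+e_i\}$ of $\Gamma(S)$.}
\]
We say that $S$ \emph{develops} at $y$ if there is such a map.
\end{dfn}

Since $C_i$ is a bisection, the value of a development at one end of an edge determines its
value at the other. Since $\Gamma(S)$ is connected, $S$ has at most one development at $y$,
and we denote it by $\phi_y$. Developments restrict to smaller bodies, and an increasing
union of bodies that develop at $y$ also develops at $y$. For $h \in S \cap \ZZ^d$, the
element $\phi_y(h)$ can be computed from the body $[0,h]$, so it does not depend on $S$.
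The body $\RR^d$ develops at $x$, with $\phi_x(h) = \alpha_h$.

\begin{lem}\label{lem:open}
Let $S$ be a bounded body. The set $X_S$ of units at which $S$ develops is open, and is
clopen if $G$ is ample. For each vertex $a$ of $\Gamma(S)$, the map $y \mapsto \phi_y(a)$
is continuous on $X_S$. For each $h \in \ZZ^d$, the set
\[
    D_h := \{\phi_y(h) : y \in X_{[0,h]}\}
\]
is an open bisection containing $\alpha_h$. We have $D_0 = X$, and for $h \neq 0$ the set
$D_h$ is contained in a product of finitely many of the bisections $C_i^{\pm 1}$.
\end{lem}
\begin{proof}
Put $E_0 := X$. For each vertex $a \neq 0$ of $\Gamma(S)$, choose a path from $0$ to $a$,
and let $E_a$ be the corresponding product of the $C_i^{\pm 1}$, written from right to
left. Each $E_a$ is an open bisection. The body $S$ develops at $y$ if and only if
\[
    y \in s(C_i E_a \cap E_{a + e_i})
    \quad\text{for every edge $\{a, a + e_i\}$ of $\Gamma(S)$,}
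\]
and then $\phi_y(a)$ is the element of $E_a$ with source $y$. There are finitely many of
the sets $s(C_i E_a \cap E_{a+e_i})$. They are open, and they are compact if $G$ is ample.
This proves the assertions about $X_S$ and $\phi_y(a)$. Taking $S = [0,h]$ gives
$D_h = E_h X_{[0,h]}$, and the remaining assertions follow.
\end{proof}

\section{Periods and stable bodies}\label{sec:periods}

In this section we show that a sufficiently large development extends indefinitely in
periodic directions. How large it must be does not depend on the unit, and this uniformity
is what makes stability an open condition.

\begin{dfn}
An element $h$ of $\ZZ^d$ is a \emph{period} of $y \in X$ if $[0,h]$ develops at $y$ and
$r(\phi_y(h)) = y$.
\end{dfn}

\begin{lem}\label{lem:translate}
Let $h$ be a period of $y$. Suppose that $S$ and $S'$ are bodies such that
$S \cup (S + h) \subseteq S'$, and that $S'$ develops at $y$. Then
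$\phi_y(a + h) = \phi_y(a)\phi_y(h)$ for every vertex $a$ of $\Gamma(S)$.
\end{lem}
\begin{proof}
The map $a \mapsto \phi_y(a+h)\phi_y(h)^{-1}$ is a development of $S$ at $y$. So it is
equal to $\phi_y$.
\end{proof}

Taking $S = [-h, 0]$, we see that if $[-h,h]$ develops at $y$ and $h$ is a period of $y$,
then so is $-h$, and $\phi_y(-h) = \phi_y(h)^{-1}$.

For a subspace $V$ of $\RR^d$ and $R \ge 0$, we write $V_R$ for the closed Euclidean ball
of radius $R$ about $0$ in $V$. Given linearly independent $h_1, \dots, h_j \in \ZZ^d$, put
\[\textstyle
    W = \sum_i \RR h_i, \qquad P = \sum_i \ZZ h_i, \qquad
    \Pi = \Pi(h_1, \dots, h_j) = \sum_i [0, h_i].
\]
We allow $j = 0$, in which case all three sets are $\{0\}$. For any body $K$ we have
$K + W = K + \Pi + P$. If the $h_i$ are periods of $y$ and $K + W$ develops at $y$, then
Lemma~\ref{lem:translate} with $S = S' = K + W$ shows that
\begin{equation}\label{eq:periodic}
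    r(\phi_y(a + p)) = r(\phi_y(a))
    \quad\text{for all $a \in (K + W) \cap \ZZ^d$ and $p \in P$.}
\end{equation}

\begin{lem}\label{lem:extend}
Let $K$ be a bounded body, and let $h_1, \dots, h_j$, $W$ and $\Pi$ be as above. There
exists $R \ge 0$ such that $\Pi \subseteq W_R$ and the following holds for every
$y \in X$: if $K + W_R$ develops at $y$ and each $h_i$ is a period of $y$, then $K + W$
develops at $y$.
\end{lem}
\begin{proof}
Put $S := K + \Pi$, and let $A$ be the finite vertex set of $\Gamma(S)$. Choose an integer
$M \ge 1$ such that the parallelepiped $\Delta := \sum_i [-Mh_i, Mh_i]$ contains
$P \cap (A - A)$. Choose $R$ such that $\Pi + \Delta \subseteq W_R$.

Suppose that $K + W_R$ develops at $y$ and that the $h_i$ are periods of $y$. Then
$S + \Delta$ develops at $y$. Put $\gamma_i := \phi_y(h_i)$. For $i \neq l$,
Lemma~\ref{lem:translate} applied to $[0,h_l]$ and to $[0,h_i]$ gives
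$\gamma_l\gamma_i = \phi_y(h_l + h_i) = \gamma_i\gamma_l$. So there is a homomorphism
$p \mapsto \gamma(p)$ from $P$ to the isotropy group at $y$ with $\gamma(h_i) = \gamma_i$.

Now apply Lemma~\ref{lem:translate} to the body $S + (\Delta \cap (\Delta - h_i))$ and the
period $h_i$. This gives $\phi_y(a + p + h_i) = \phi_y(a + p)\gamma_i$ whenever $a \in A$
and $p, p + h_i \in P \cap \Delta$. Every element of $P \cap \Delta$ can be reached from
$0$ by steps $\pm h_i$ within $P \cap \Delta$. Hence
\begin{equation}\label{eq:local}
    \phi_y(a + p) = \phi_y(a)\gamma(p)
    \quad\text{for all $a \in A$ and $p \in P \cap \Delta$.}
\end{equation}

The graph $\Gamma(K + W)$ is the union of the translates $\Gamma(S) + p$ with $p \in P$.
Define $\psi(a + p) := \phi_y(a)\gamma(p)$ for $a \in A$ and $p \in P$. If
$a + p = a' + p'$, then $p - p' = a' - a$ belongs to $P \cap \Delta$, and
\eqref{eq:local} gives $\phi_y(a')\gamma(p') = \phi_y(a)\gamma(p)$. So $\psi$ is well
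defined. For each edge $\{a, a + e_i\}$ of $\Gamma(S)$ and each $p \in P$,
\[
    \psi(a + e_i + p)\psi(a + p)^{-1} = \phi_y(a + e_i)\phi_y(a)^{-1} \in C_i.
\]
Since $\psi(0) = y$, the map $\psi$ is a development of $K + W$ at $y$.
\end{proof}

\begin{dfn}
Let $K$ be a bounded body and let $y \in X$. A \emph{period space} for $K$ at $y$ is a
subspace $V$ of $\RR^d$ such that
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item $V$ is spanned by periods of $y$;
\item $K + V$ develops at $y$; and
\item every period of $y$ that belongs to $K + V$ belongs to $V$.
\end{enumerate}
We say that $K$ is \emph{stable} at $y$ if it has a period space at $y$.
\end{dfn}

The body $\{0\}$ is stable at every unit, with period space $\{0\}$. Every bounded body is
stable at $x$, with period space $\RR^d$. The next result detects stability from a bounded
part of a development.

\begin{prop}\label{prp:key}
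Let $K$ be a bounded body and let $V$ be a subspace of $\RR^d$. There exists $R \ge 0$ with
the following property. Suppose that $K + V_R$ develops at a unit $y$, and that every
period of $y$ in $K + V_R$ belongs to $V$. Then there are linearly independent periods
$h_1, \dots, h_j \in V$ of $y$ such that $\Pi(h_1, \dots, h_j) \subseteq V_R$ and
$\sum_i \RR h_i$ is a period space for $K$ at $y$.
\end{prop}
\begin{proof}
Call a tuple $(h_1, \dots, h_j)$ of linearly independent elements of $V \cap \ZZ^d$
\emph{short} if $h_i \in K + \Pi(h_1, \dots, h_{i-1})$ for each $i \le j$. The empty tuple
is short. A short tuple has length at most $d$, and there are finitely many possibilities
for each entry once the earlier entries are given. So there are finitely many short tuples.
Let $R$ be the largest of the constants that Lemma~\ref{lem:extend} provides for them.

Fix $y$ as in the statement. Among the short tuples consisting of periods of $y$, choose
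one $(h_1, \dots, h_j)$ of maximal length, and let $W$, $P$ and $\Pi$ be the associated
sets. Then $\Pi \subseteq V_R$, and $K + W$ develops at $y$ by Lemma~\ref{lem:extend}.

Suppose for contradiction that some period $h$ of $y$ lies in $(K + W) \setminus W$. Write
$h = h' + p$ with $h' \in K + \Pi$ and $p \in P$. Then $h' \notin W$, and $h'$ is a period
of $y$ by \eqref{eq:periodic}. Since $h' \in K + V_R$, the hypothesis on $y$ gives
$h' \in V$. So $(h_1, \dots, h_j, h')$ is a longer short tuple of periods of $y$,
contradicting maximality. Hence $W$ is a period space for $K$ at $y$.
\end{proof}

\begin{cor}\label{cor:open}
Let $K$ be a bounded body, and suppose that $V$ is a period space for $K$ at $z \in X$.
\begin{enumerate}
\item\label{it:sub} Every bounded body contained in $K + V$ is stable at $z$.
\item\label{it:nbhd} The body $K$ is stable at every point of some neighbourhood of $z$.
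\end{enumerate}
\end{cor}
\begin{proof}
(\ref{it:sub}) If $K' \subseteq K + V$, then $K' + V \subseteq K + V$. So $V$ is a period
space for $K'$ at $z$.

(\ref{it:nbhd}) Let $R$ be as in Proposition~\ref{prp:key}. The bounded body $K + V_R$
develops at $z$, and $r(\phi_z(a)) \neq z$ for each of the finitely many $a \in \ZZ^d$ in
$(K + V_R) \setminus V$. By Lemma~\ref{lem:open}, both statements hold with $z$ replaced by
any sufficiently close unit $y$. Proposition~\ref{prp:key} shows that $K$ is stable at each
such $y$.
\end{proof}

\section{Coherent systems of neighbourhoods}\label{sec:coherent}

Our bisections will have the form $D_h O_h$ for open sets $O_h \subseteq X$. In this
section we construct the sets $O_h$.

\begin{dfn}
A family $(O_h)_{h \in \ZZ^d}$ of open subsets of $X$ is a \emph{coherent system} if
\begin{enumerate}\renewcommand{\theenumi}{C\arabic{enumi}}
\item\label{C1} $x \in O_h = O_{-h}$ for all $h$;
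\item\label{C2} for each $y \in X$, the body $\conv(\{0\} \cup \{h : y \in O_h\})$ develops
    at $y$; and
\item\label{C3} if $y \in O_g \cap O_h$ and $h$ is a period of $y$, then $y \in O_{g+h}$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:coherent}
With the data fixed in Section~\ref{sec:develop},
\begin{enumerate}
\item\label{it:general} there is a coherent system; and
\item\label{it:ample} if $G$ is ample, there is a coherent system of compact open sets.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}(\ref{it:general})]
By a \emph{list} we mean a finite set $\Ll$ of pairs $(h, O)$ in which $h \in \ZZ^d$ and
$O$ is a relatively compact open subset of $X$. For $y \in X$ put
\[
    K_\Ll(y) := \conv\big(\{0\} \cup \{\pm h : (h,O) \in \Ll,\ y \in \overline{O}\}\big).
\]
Because we use closures here, each $z \in X$ has a neighbourhood on which
$K_\Ll(y) \subseteq K_\Ll(z)$. Call $\Ll$ \emph{stable} if $K_\Ll(y)$ is stable at $y$ for
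every $y \in X$. The empty list is stable.

Suppose that $\Ll$ is stable, that $v \in \ZZ^d$, and that $Z \subseteq X$ is a compact set
such that $\conv(K_\Ll(z) \cup \{\pm v\})$ is stable at $z$ for each $z \in Z$. We claim
that $\Ll \cup \{(v, O)\}$ is stable for some relatively compact open $O \supseteq Z$. By
both parts of Corollary~\ref{cor:open} and the preceding paragraph, the set
\[
    \{y \in X : \conv(K_\Ll(y) \cup \{\pm v\}) \text{ is stable at } y\}
\]
is open. It contains $Z$, so it contains the closure of a relatively compact open set
$O \supseteq Z$. This $O$ proves the claim.

The claim applies in the following two situations.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{move1} The element $v$ is arbitrary and $Z = \{x\}$.
\item\label{move2} There are pairs $(g, O')$ and $(h, O'')$ in $\Ll$ such that
    $v = g \pm h$ and
    $Z = \{z \in \overline{O'} \cap \overline{O''} : h \text{ is a period of } z\}$.
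\end{enumerate}
For (\ref{move1}), recall that every bounded body is stable at $x$. For (\ref{move2}), note
that $[0,h]$ develops at every point of $\overline{O''}$, so $Z$ is compact by
Lemma~\ref{lem:open}. Fix $z \in Z$ and a period space $V$ for $K_\Ll(z)$ at $z$. The period
$h$ belongs to $K_\Ll(z)$, and hence to $V$. So
$\conv(K_\Ll(z) \cup \{\pm v\}) \subseteq K_\Ll(z) + V$, and this body is stable at $z$ by
Corollary~\ref{cor:open}(\ref{it:sub}).

Let $v_1, v_2, \dots$ be a sequence containing every element of $\ZZ^d$, and put
$\Ll_0 := \emptyset$. Given a stable list $\Ll_{n-1}$, we obtain a stable list
$\Ll_n \supseteq \Ll_{n-1}$ by applying the claim finitely many times in succession: once
in situation~(\ref{move1}) with $v = v_n$, and once in situation~(\ref{move2}) for each
ordered pair of elements of $\Ll_{n-1}$ and each sign. Let $O_h$ be the union of all sets
$O$ such that $(h, O)$ or $(-h, O)$ belongs to some $\Ll_n$.

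Condition~(\ref{C1}) holds by the steps of type~(\ref{move1}). The body in~(\ref{C2}) is
contained in the increasing union $\bigcup_n K_{\Ll_n}(y)$, which develops at $y$. Finally,
suppose that $y \in O_g \cap O_h$ and that $h$ is a period of $y$. Then $-h$ is also a
period of $y$. Some $\Ll_{n}$ contains pairs $(g', O')$ and $(h', O'')$ with $g' = \pm g$,
$h' = \pm h$ and $y \in O' \cap O''$. One of the elements $g' \pm h'$ is equal to
$\pm(g + h)$. The corresponding step of type~(\ref{move2}) gives $y \in O_{g+h}$, which
proves~(\ref{C3}).
\end{proof}

This construction may enlarge a given $O_h$ infinitely often, so it need not produce
compact sets when $G$ is ample. For that we use an induction on dimension. Call a triple
$(z, K, V)$ \emph{admissible} if $z \in X$, $K$ is a bounded body with $K = -K$, $V$ is a
subspace of $\RR^d$, the body $K + V$ develops at $z$, and $z$ is not in the closure of
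\begin{equation}\label{eq:avoid}
    \{r(\phi_z(a)) : a \in (K + V) \cap \ZZ^d,\ a \notin V\}.
\end{equation}
If $V$ is a period space for $K = -K$ at $z$, then the set~\eqref{eq:avoid} does not
contain $z$, and it is finite by \eqref{eq:periodic}. So $(z, K, V)$ is admissible.

\begin{lem}\label{lem:induction}
Suppose that $G$ is ample and that $(z, K, V)$ is admissible. Then there are a compact open
neighbourhood $Y$ of $z$, and bodies $F(y) = -F(y)$ for $y \in Y$, such that
\begin{enumerate}
\item\label{F1} $F(z) = K + V$, and $K \subseteq F(y) \subseteq K + V$ for all $y \in Y$;
\item\label{F2} each $F(y)$ develops at $y$;
\item\label{F3} $F(y) + h = F(y)$ for every period $h$ of $y$ in $F(y)$; and
\item\label{F4} $\{y \in Y : a \in F(y)\}$ is compact and open for each $a \in \ZZ^d$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that the result holds for all admissible triples whose subspace has dimension
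less than $\dim V$. Choose a compact open neighbourhood $N$ of $z$ which is disjoint
from~\eqref{eq:avoid}. For $n \in \NN$, let $Y_n$ be the set of $y \in N$ such that
$K + V_n$ develops at $y$ and
\[
    r(\phi_y(a)) \notin N
    \quad\text{for all $a \in (K + V_n) \cap \ZZ^d$ with $a \notin V$.}
\]
The sets $Y_n$ decrease and contain $z$. They are compact and open by
Lemma~\ref{lem:open}. If $y \in Y_n$, then every period of $y$ in $K + V_n$ belongs to $V$,
because $y \in N$. Put $Y_\infty := \bigcap_n Y_n$, and define $F(y) := K + V$ for
$y \in Y_\infty$. Conditions (\ref{F1})--(\ref{F3}) then hold at these points.

For $m \in \NN$, let $R_m$ be the constant that Proposition~\ref{prp:key} provides for the
body $K + V_m$ and the subspace $V$. Choose integers $n_0 < n_1 < \cdots$ with
$n_m \ge m + R_m$. Put $Y := Y_{n_0}$ and $A_m := Y_{n_m} \setminus Y_{n_{m+1}}$. Then $Y$
is the disjoint union of $Y_\infty$ and the compact open sets $A_m$.

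Fix $m$ and $w \in A_m$. Since $K + V_m + V_{R_m} \subseteq K + V_{n_m}$,
Proposition~\ref{prp:key} gives a period space $W \subseteq V$ for $K + V_m$ at $w$. It has
a basis of periods of $w$ whose parallelepiped $\Pi$ is contained in $V_{R_m}$. We claim
that $W \neq V$. Otherwise $K + V$ develops at $w$. Moreover, by \eqref{eq:periodic}, for
each $a \in \ZZ^d$ in $(K + V) \setminus V$ there exists $a' \in \ZZ^d$ in
$(K + \Pi) \setminus V$ such that $r(\phi_w(a)) = r(\phi_w(a'))$. This unit is not in $N$,
because $w \in Y_{n_m}$. So $w \in Y_\infty$, contradicting $w \in A_m$.

The inductive hypothesis therefore applies to the admissible triple $(w, K + V_m, W)$. It
gives a compact open neighbourhood $Y^w$ of $w$ and bodies $F^w(y)$, for $y \in Y^w$, with
\[
    K + V_m \subseteq F^w(y) \subseteq K + V_m + W \subseteq K + V.
\]
By compactness we can partition $A_m$ into finitely many compact open sets, each contained
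in some $Y^w$. On each of these we let $F$ be the corresponding $F^w$. Doing this for every
$m$ defines $F$ on $Y$, and (\ref{F1})--(\ref{F3}) hold.

For (\ref{F4}), fix $a \in \ZZ^d$. If $a \notin K + V$, then the set in question is empty.
Otherwise $a \in K + V_m$ for some $m$. The set then contains $Y_{n_m}$, and it meets each
of $A_0, \dots, A_{m-1}$ in a compact open set. So it is compact and open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}(\ref{it:ample})]
The triple $(x, \{0\}, \RR^d)$ is admissible, since for it the set~\eqref{eq:avoid} is
empty. Let $Y$ and $F$ be as in Lemma~\ref{lem:induction}, and put
$O_h := \{y \in Y : h \in F(y)\}$. These sets are compact and open by~(\ref{F4}).
Condition~(\ref{C1}) holds because $F(x) = \RR^d$ and $F(y) = -F(y)$.
Conditions (\ref{C2}) and~(\ref{C3}) follow from (\ref{F2}) and~(\ref{F3}).
\end{proof}

\section{Harmonious families of bisections}\label{sec:harmonious}

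We now prove the main theorem, and then specialise it to Deaconu--Renault groupoids.

\begin{thm}\label{thm:main}
Let $G$ be a locally compact Hausdorff \'etale groupoid with unit space $X$, and let $c$ be
a continuous homomorphism from $G$ to a discrete group. Let $x \in X$, and let $H$ be a
finitely generated abelian subgroup of the isotropy group at $x$. Then there are relatively
compact open bisections $(B_\alpha)_{\alpha \in H}$ such that for all
$\alpha, \beta \in H$,
\begin{enumerate}
\item\label{M1} $B_x \subseteq X$ and $B_\alpha \subseteq B_x G B_x$;
\item\label{M2} $\alpha \in B_\alpha \subseteq c^{-1}(c(\alpha))$;
\item\label{M3} $(B_\alpha \cap \Ii)^{-1} = B_{\alpha^{-1}} \cap \Ii$; and
\item\label{M4} $B_\alpha(B_\beta \cap \Ii) \subseteq B_{\alpha\beta}$.
\end{enumerate}
If $G$ is ample, then the $B_\alpha$ can be chosen compact.
\end{thm}
\begin{proof}
Choose a surjective homomorphism $h \mapsto \alpha_h$ from some $\ZZ^d$ onto $H$, and
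generators $l_1, \dots, l_m$ for its kernel. Choose a relatively compact open neighbourhood
$U$ of $x$ in $X$, and relatively compact open bisections $C_i$ with
\[
    \alpha_{e_i} \in C_i \subseteq UGU \cap c^{-1}(c(\alpha_{e_i})).
\]
Let $(O_h)$ be a coherent system for these data. If $G$ is ample, take $U$, the $C_i$ and
the $O_h$ to be compact, as Theorem~\ref{thm:coherent} allows.

Suppose that $y \in O_g \cap O_h$ and that $h$ is a period of $y$. Then
$y \in O_{-h} \cap O_{g+h}$ by (\ref{C1}) and~(\ref{C3}). So the body in~(\ref{C2})
contains $[-h,h]$, $[0,g]$ and $[0,g] + h$, and Lemma~\ref{lem:translate} gives
\begin{equation}\label{eq:mult}
    \phi_y(-h) = \phi_y(h)^{-1} \quad\text{and}\quad \phi_y(g + h) = \phi_y(g)\phi_y(h).
\end{equation}

Let $N$ be the set of $y \in U \cap \bigcap_i O_{l_i}$ such that $\phi_y(l_i) \in X$ for
all $i$. Since $X$ is clopen in $G$, the set $N$ is an open neighbourhood of $x$, and is
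compact in the ample case. The sets $O_h \cap N$ again form a coherent system, so we may
assume that each $O_h \subseteq N \subseteq \bigcap_i O_{l_i}$. Now if $y \in O_g$, then
each $\pm l_i$ is a period of $y$ with $\phi_y(\pm l_i) = y$. So $y \in O_{g \pm l_i}$, and
$\phi_y(g \pm l_i) = \phi_y(g)$ by \eqref{eq:mult}. Hence the open bisection
$D_g O_g = \{\phi_y(g) : y \in O_g\}$ depends only on $\alpha_g$. Define
\[
    B_x := U \quad\text{and}\quad B_{\alpha_g} := D_g O_g \text{ when } \alpha_g \neq x.
\]
If $\alpha_g = x$, then $D_g O_g = O_0 \subseteq U$. So
$D_g O_g \subseteq B_{\alpha_g}$ for every $g$.

By Lemma~\ref{lem:open}, each $B_\alpha$ with $\alpha \neq x$ contains $\alpha$ and is
contained in a product of the $C_i^{\pm 1}$. Such a product is relatively compact and
contained in $UGU$, and $c$ is constant on it. This gives relative compactness, (\ref{M1})
and~(\ref{M2}). In the ample case, $D_g O_g$ is an open bisection with compact source
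$O_g$, so it is compact.

Conditions (\ref{M3}) and~(\ref{M4}) are immediate for those indices that are equal to
$x$. For the others, every element of $B_{\alpha_h} \cap \Ii$ has the form $\phi_y(h)$,
where $y \in O_h$ and $h$ is a period of $y$. By \eqref{eq:mult}, its inverse belongs to
$D_{-h}O_{-h}$, and its product with an element $\phi_y(g)$ of $D_g O_g$ belongs to
$D_{g+h}O_{g+h}$. This proves (\ref{M3}) and~(\ref{M4}).
\end{proof}

Let $T$ be an action of $\NN^k$ by local homeomorphisms of a second-countable locally
compact Hausdorff space $X$. Its Deaconu--Renault groupoid is
\[
    G_T = \{(y, p - q, z) : p, q \in \NN^k,\ T^p y = T^q z\},
\]
with $r(y,n,z) = y$, $s(y,n,z) = z$ and $(y,n,z)(z,n',w) = (y, n + n', w)$. The sets
$\{(y, p-q, z) : y \in U,\ z \in U',\ T^p y = T^q z\}$, with $U, U' \subseteq X$ open, form
a base for a locally compact Hausdorff \'etale topology. The map $c(y,n,z) = n$ is a
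continuous homomorphism into $\ZZ^k$, and is injective on each isotropy group.

We recall some notation from \cite[Section~2]{BCS}. The \emph{essential isotropy} $\Iess$
consists of those $\gamma$ that lie in the interior of the isotropy of the reduction of
$G_T$ to the orbit closure of $s(\gamma)$. It is a subgroupoid of $\Ii$. The smallest
closed subgroupoid containing $\Iess$ is denoted $\Jj$. It is contained in $\Ii$, and its
fibre over $x$ is denoted $\Jj_x$.

The four conditions below are the consistency conditions of \cite[Section~6]{BCS}. We
treat compactness requirements separately, because the answer to the existence problem
depends on which of them is imposed.

\begin{dfn}\label{dfn:harmonious}
A \emph{harmonious family} at $x \in X$ is a family $(B_\alpha)_{\alpha \in \Jj_x}$ of open
bisections of $G_T$ such that for all $\alpha, \beta \in \Jj_x$,
\begin{enumerate}\renewcommand{\theenumi}{H\arabic{enumi}}
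\item $B_x \subseteq X$;
\item $\alpha \in B_\alpha \subseteq c^{-1}(c(\alpha))$;
\item\label{H3} $(B_\alpha \cap \Iess)^{-1} = B_{\alpha^{-1}} \cap \Iess$; and
\item\label{H4} $B_\alpha(B_\beta \cap \Iess) \subseteq B_{\alpha\beta}$.
\end{enumerate}
We call the family \emph{precompact} if each $B_\alpha$ is relatively compact, and
\emph{closed} if each $B_\alpha \cap B_x G_T B_x$ is closed in $B_x G_T B_x$. We call it
\emph{compact} if each $B_\alpha$ is a compact subset of $B_x G_T B_x$.
\end{dfn}

A compact family is both precompact and closed. A requirement that each $B_\alpha$ be cut
out of a compact set $K_\alpha$ by $B_x$, say as $K_\alpha B_x$ or as $B_x K_\alpha B_x$,
holds for compact families and forces a family to be closed.

\begin{cor}\label{cor:DR}
Let $T$ be an action of $\NN^k$ by local homeomorphisms of a second-countable locally
compact Hausdorff space $X$. Then there is a precompact harmonious family at every
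$x \in X$. If $X$ is totally disconnected, then there is a compact harmonious family at
every $x \in X$.
\end{cor}
\begin{proof}
The homomorphism $c$ embeds $\Jj_x$ in $\ZZ^k$, so Theorem~\ref{thm:main} applies with
$H = \Jj_x$. Since $\Iess$ is contained in $\Ii$ and closed under inversion, conditions
(\ref{M3}) and~(\ref{M4}) of that theorem imply (\ref{H3}) and~(\ref{H4}).
\end{proof}

\begin{cor}\label{cor:kgraph}
Let $k \ge 1$, and let $\Lambda$ be a row-finite $k$-graph with no sources. Then the path
groupoid of $\Lambda$ has a compact harmonious family at every infinite path.
\end{cor}
\begin{proof}
The path groupoid is the Deaconu--Renault groupoid of the shift action of $\NN^k$ on the
infinite-path space, which has a countable base of compact open sets
\cite[Section~2]{KP}. So Corollary~\ref{cor:DR} applies.
\end{proof}

In particular, the description of the ideals of $C^*(\Lambda)$ that \cite{BCS} obtains
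under the hypothesis that harmonious families exist is valid in every rank.

Our last result shows that on a general space the families of Corollary~\ref{cor:DR} cannot
always be chosen closed.

\begin{prop}\label{prp:example}
For each $k \ge 1$ there are an action $T$ of $\NN^k$ by local homeomorphisms of a compact
metrisable space $X$ and a point $x \in X$ such that $\Iess$ is not closed in $G_T$, and
there is no closed harmonious family at $x$.
\end{prop}
\begin{proof}
We treat $k = 1$. For larger $k$, let the remaining generators act trivially; the groupoid
is then multiplied by $\ZZ^{k-1}$ and the same argument applies.

Define $\sigma : \TT^\ZZ \to \TT^\ZZ$ by $(\sigma u)_0 = u_1^2$ and
$(\sigma u)_j = u_{j+1}$ for $j \neq 0$. This is a two-to-one covering homomorphism. Let
$\mathbf{1}$ be the identity of $\TT^\ZZ$, and let $\Omega := \bigcup_n \ker \sigma^n$. For
$u \in \Omega$, let $|u|$ be the least $n \ge 0$ with $\sigma^n u = \mathbf{1}$. Put
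\[
    X := (\TT^\ZZ \times \{0\}) \cup \{(u,t) : u \in \Omega,\ 0 \le t \le 2^{-|u|}\}.
\]
Each $\ker\sigma^n$ is finite, so $X$ is closed in $\TT^\ZZ \times [0,1]$, and the first
coordinate is constant near each point $(u,t)$ with $t > 0$. Define
\[
    T(\mathbf{1}, t) := (\mathbf{1}, t) \quad\text{and}\quad
    T(u,t) := (\sigma u, 2t) \text{ for } u \neq \mathbf{1}.
\]
Suppose that $\sigma$ is injective on an open set $Z$. Since $|\sigma u| = |u| - 1$ for
$u \in \Omega \setminus \{\mathbf{1}\}$, the map $T$ is a bijection from
$X \cap (Z \times [0,1])$ onto $X \cap (\sigma(Z) \times [0,1])$. This bijection and its
inverse are continuous where $t > 0$, because the first coordinate is locally constant
there. They are continuous where $t = 0$, because they change the second coordinate by a
factor of at most $2$. So $T$ is a local homeomorphism.

Put $x_t := (\mathbf{1}, t)$ and $x := x_0$. For $t > 0$, the orbit of $x_t$ is
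$\{(u, 2^{-|u|}t) : u \in \Omega\}$, and $x_t$ is isolated in its closure. So
$(x_t, n, x_t) \in \Iess$ for all $n \ge 0$. The map $y \mapsto (y, n, T^n y)$ is
continuous, so $(x_t, n, x_t) \to (x, n, x)$ as $t \to 0$. Hence $(x,n,x) \in \Jj_x$.

For $j \in \ZZ$ and $z \in \TT$, let $y_j(z) \in X$ be the point $(u, 0)$ with $u_j = z$
and all other coordinates of $u$ equal to $1$. The points $y_j(-1)$ with $j \ge 1$ lie in
the orbit of $x$ and converge to $x$. The elements $(y_{j+1}(-1), 1, y_j(-1))$ are not
isotropy, and they converge to $(x, 1, x)$. So $(x,1,x) \notin \Iess$, and $\Iess$ is not
closed.

Now suppose that $(B_\alpha)$ is a closed harmonious family at $x$. Since $B_x$ is open,
there exists $m \ge 1$ such that $y_m(z)$ and $y_{-m}(z)$ belong to $B_x$ for all
$z \in \TT$. We have $T^{2m} y_m(z) = y_{-m}(z^2)$. So the elements
\[
    \gamma_z := (y_m(z),\, 2m,\, y_{-m}(z^2)), \qquad z \in \TT,
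\]
form a connected subset of $B_x G_T B_x$ containing $\alpha := (x, 2m, x) \in \Jj_x$. The
set $B_\alpha \cap B_x G_T B_x$ is clopen in $B_x G_T B_x$, so it contains every
$\gamma_z$. But $\gamma_1$ and $\gamma_{-1}$ are distinct and have the same source. This
contradicts that $B_\alpha$ is a bisection.
\end{proof}

\end{document}
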